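\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\plim}{\operatorname{plim}}

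\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Strong matrix models for $\varepsilon$-free independence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlesworth and Collins showed that families of matrices placed on overlapping legs of a tensor product, and rotated by independent Haar unitaries, are asymptotically $\eps$-free in distribution. We prove the operator norm form of their theorem. For arbitrary bounded families, the norm of a polynomial in the model differs by $o(1)$ from its norm in the reduced graph product of the matrix algebras. Strongly convergent families are strongly asymptotically $\eps$-free if and only if their tensor products over cliques converge strongly. We also treat legs of unequal dimensions. When the limit of each family is nuclear, as for a GUE or Haar unitary matrix, the only requirement on the dimensions is that those of the overlaps tend to infinity.
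\end{abstract}

\maketitle

\section{Introduction.}

The $\eps$-free independence of M\l{}otkowski \cite{Ml} and Speicher--Wysocza\'nski \cite{SW} lets a graph decide which algebras in a family commute and which are free. It is the relation satisfied by the vertex algebras of a reduced graph product \cite{CF}. Charlesworth and Collins \cite[Theorem 4]{CC} found a random matrix model for it: put each family of matrices on some legs of $(\C^N)^{\otimes S}$, and conjugate it by an independent Haar unitary on those legs. Their theorem concerns normalized traces, so it does not locate extreme eigenvalues.

Convergence of operator norms, or strong convergence, is known in several cases. For one leg it is the theorem of Collins and Male \cite{CM}, which builds on \cite{HT,Male}. Gaussian and Haar matrices on disjoint legs are treated in \cite{BeC,BoC,MdlS,Par}. For overlapping legs, Magee and Thomas \cite{MT} used a Gaussian model with specially chosen dimensions to construct strongly convergent representations of right-angled Artin groups, and Collins and Yuan \cite{CY} treated GUE matrices which each occupy more than half of the legs. Chen, Garza-Vargas and van Handel \cite[Theorem 9.8]{CGvH} then proved strong convergence for GUE matrices on any pattern of legs of equal dimension. These results on several legs do not cover the arbitrary families of \cite{CC}. The closest result with deterministic families on two legs that we know is Parraud's \cite[Theorem 1.3]{Par}, in which the Gaussian matrices live on one leg and the deterministic matrices on that leg have a large multiplicity. As he points out, a tensor product of strongly convergent families need not converge strongly.

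The aim of this paper is to show that this is the only obstruction in the model of \cite{CC}. Theorem~\ref{thm:compare} determines the norms asymptotically for all bounded families, with no convergence hypothesis. Theorem~\ref{thm:strong} gives a necessary and sufficient condition for strong asymptotic $\eps$-freeness. Both allow legs of different dimensions, and overlaps which grow arbitrarily slowly. For GUE matrices we obtain the exact range of dimensions in which strong convergence holds (Corollary~\ref{cor:gue}).

The proof lets the random matrices act on polynomials of low degree on the unitary group. There, a first order differential operator is close to a projection which plays ping-pong with the rotated matrices. This operator is the split Casimir element, whose connection with free probability goes back to Biane \cite{Bi}. The step from ping-pong to norms is a variant of Hasegawa's universal property for amalgamated free products \cite{Ha}; see Klisse \cite{Kl} for graph products. Universal properties of this kind have been applied to strong convergence by Shlyakhtenko in the appendix of \cite{Male}, and in \cite{MT,GKMP,GK}.

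Section~\ref{sec:prelim} recalls graph products. Section~\ref{sec:model} describes the model, states the two theorems, and tests their hypotheses on examples. Section~\ref{sec:pingpong} contains the operator algebraic argument and Section~\ref{sec:casimir} the random matrix estimates; they are combined in Section~\ref{sec:proofs}. Section~\ref{sec:further} treats orthogonal matrices and gives applications.

\section{Preliminaries.}\label{sec:prelim}

Let $\I$ be a finite set, and let $\eps=(\eps_{vw})_{v,w\in\I}$ be a symmetric matrix of $0$'s and $1$'s with zero diagonal. Finiteness is no loss, since a polynomial involves only finitely many indices. Put $\lk(v)=\{w:\eps_{vw}=1\}$ and $\st(v)=\lk(v)\cup\{v\}$. A vertex $v\in J\subseteq\I$ is \emph{central in $J$} if $J\subseteq\st(v)$. A \emph{clique} is a set, possibly empty, all of whose vertices are central in it.

\begin{defn}
A sequence $(v_1,\dots,v_n)$ is \emph{reduced} if, whenever $i<l$ and $v_i=v_l$, there is $j$ with $i<j<l$ and $v_j\notin\st(v_i)$. Given unital algebras $\A_v$ with states $\tau_v$, a \emph{reduced word} is a product $a_1\cdots a_n$ with $n\geq1$, $a_j\in\A_{v_j}\cap\ker\tau_{v_j}$ and $(v_1,\dots,v_n)$ reduced. Subalgebras $\A_v$ of a non-commutative probability space are \emph{$\eps$-free} if $\A_v$ commutes with $\A_w$ when $\eps_{vw}=1$, and the state vanishes on reduced words.
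\end{defn}

The commutation relations alone imply that $1$ and the reduced words span the algebra generated by the $\A_v$. The $j$-th letter is \emph{initial} if $\eps_{v_iv_j}=1$ for all $i<j$, and \emph{terminal} if this holds for all $i>j$. Such a letter can be moved to the corresponding end of the word, and deleting it leaves a reduced sequence.

Suppose that the $\A_v$ are $C^*$-algebras and the $\tau_v$ are faithful traces. Their \emph{reduced graph product} $\G$ is the $C^*$-algebra with a faithful trace which is generated by $\eps$-free copies of the $(\A_v,\tau_v)$. Write $\G_J$ for the unital $C^*$-subalgebra generated by the $\A_v$ with $v\in J$. For $v\in J$ put
\begin{equation}\label{eq:split}
J_0=J\cap\lk(v),\qquad J_1=J\cap\st(v),\qquad J_2=J\setminus\{v\}.
\end{equation}
By \cite{CF}, $\G_{J_1}=\A_v\otimes_{\min}\G_{J_0}$, and $\G_J$ is the reduced free product of $\G_{J_1}$ and $\G_{J_2}$ amalgamated over $\G_{J_0}$, for the trace-preserving conditional expectations. We use the following properties of these expectations.
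\begin{itemize}
\item[(G1)] For every $J\subseteq\I$ there is a conditional expectation $E_J:\G\to\G_J$ which kills each reduced word having a letter outside $J$.
\item[(G2)] In the notation \eqref{eq:split}, consider a product whose factors come alternately from $\G_{J_1}\cap\ker E_{J_0}$ and $\G_{J_2}\cap\ker E_{J_0}$. It is killed by $E_{J_0}$. For $i=1,2$ it is also killed by $E_{J_i}$, unless it consists of a single factor from $\G_{J_i}$.
\end{itemize}

\begin{defn}
Families of matrices $A^{(N)}$ \emph{converge strongly} to a family $a$ in a $C^*$-algebra with faithful trace $\tau$ if $\tr p(A^{(N)})\to\tau(p(a))$ and $\|p(A^{(N)})\|\to\|p(a)\|$ for every $*$-polynomial $p$. Here $\tr$ is the normalized trace. For random matrices, these limits are taken in probability unless stated otherwise.
\end{defn}

\section{Description of the model.}\label{sec:model}

\subsection{The main theorems.}
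The model consists of the following data. Dependence on $N\in\N$ will usually be suppressed.
\begin{enumerate}
\item A finite set $S$ of \emph{legs}, with dimensions $N_s=N_s(N)\geq1$. We put $\cH_K=\bigotimes_{s\in K}\C^{N_s}$ and $\cH=\cH_S$.
\item Non-empty sets $K_v\subseteq S$, for $v\in\I$. We view $\M_v=B(\cH_{K_v})$ inside $B(\cH)$, and put
\[d_v=\dim\cH_{K_v},\qquad d_{vw}=\dim\cH_{K_v\cap K_w},\qquad \eps_{vw}=1\iff K_v\cap K_w=\emptyset.\]
\item Deterministic families $A_v=(A^{(N)}_{v,j})_j$ in $\M_v$, with $\sup_N\|A^{(N)}_{v,j}\|<\infty$ for each $j$.
\item Independent Haar unitaries $U_v\in\M_v$. We put $X_v=U_vA_vU_v^*$ and $X=(X_v)_{v\in\I}$.
\end{enumerate}
Our standing assumption is that the overlaps grow:
\begin{equation}\label{eq:overlap}
d_{vw}\longrightarrow\infty\quad\text{whenever }\eps_{vw}=0,\text{ including when }v=w.
\end{equation}
The model of \cite{CC} is the case $N_s=N$. It satisfies \eqref{eq:overlap} and all the conditions on dimensions in the two theorems below.

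Let $\G^{(N)}$ be the reduced graph product of the $(\M_v,\tr)$, and let $\lambda(A)$ be the family formed by the copies of the $A_v$ in $\G^{(N)}$.

\begin{thm}\label{thm:compare}
Suppose that $\log d_w=o(d_v)$ whenever $\eps_{vw}=1$. Then for every $*$-polynomial $p$,
\[\|p(X)\|-\|p(\lambda(A))\|_{\G^{(N)}}\longrightarrow0\quad\text{in probability.}\]
\end{thm}

\begin{thm}\label{thm:strong}
Suppose that each $A_v$ converges strongly to a family $a_v$ generating a unital $C^*$-algebra $\A_v$. View $a=(a_v)_{v\in\I}$ in the reduced graph product of the $\A_v$, and let $\I_0$ be the set of $v$ for which $\A_v$ is not nuclear.
\begin{enumerate}
\item Suppose that $\log d_w=o(d_v)$ whenever $w\in\I_0$ and $\eps_{vw}=1$. Then $X$ converges strongly to $a$ if and only if, for every clique $C\subseteq\I_0$, the deterministic family $(A_v)_{v\in C}$ converges strongly to $(a_v)_{v\in C}$ in the minimal tensor product of the $\A_v$, $v\in C$.
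\item In particular, if every $\A_v$ is nuclear, then $X$ converges strongly to $a$ under \eqref{eq:overlap} alone.
\item In general, under \eqref{eq:overlap} alone, $X$ converges strongly to $a$ if and only if $(X_v)_{v\in\st(w)}$ converges strongly to $(a_v)_{v\in\st(w)}$ for every $w\in\I$.
\end{enumerate}
\end{thm}

In both theorems the convergence is almost sure if $\min_v d_v/\log N\to\infty$. Both also hold for Haar orthogonal $U_v$; see Section~\ref{sec:further}.

\subsection{Examples.}

\begin{ex}
Cover a ring of qubits by five arcs, so that only consecutive arcs meet. Group into one leg the qubits lying in exactly the same arcs. Then \eqref{eq:overlap} says that the number of qubits shared by consecutive arcs tends to infinity. Put on each arc a randomly rotated Hermitian matrix whose spectral distribution converges without outliers. By Theorem~\ref{thm:strong}(2), the five matrices are strongly asymptotically $\eps$-free, however different the lengths of the arcs and overlaps may be. For general strongly convergent families on arcs of comparable lengths, one only has to check the five pairs of disjoint arcs.
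\end{ex}

For the next two examples, recall that free Haar unitaries satisfy $\|u_1+u_2+u_3\|=2\sqrt2$ \cite{AO}. By Fell's absorption principle, $\|\sum_iu_i\otimes u_i\|_{\min}=2\sqrt2$ too. On the other hand, $\|\sum_iW_i\otimes\overline{W_i}\|=3$ for any three unitary matrices.

\begin{ex}
The clique condition is not automatic (compare \cite[Example 3]{CGM}). If a triple $W$ of unitary matrices converges strongly to $(u_1,u_2,u_3)$, so does $\overline W$. Placed on two different legs, they violate the condition.
\end{ex}

\begin{ex}
Some growth condition is needed in Theorems~\ref{thm:compare} and~\ref{thm:strong}(1). We adapt a construction of Pisier \cite{Pi}. Let $K_1=K_2=K_3=\{1\}$ and $N_1=N$, and let $A_1=A_2=A_3$ be the diagonal matrix of $N$-th roots of unity. Then $(X_1,X_2,X_3)$ converges strongly to $(u_1,u_2,u_3)$. Choose sets $\Omega_N$ of values of this triple, of probability tending to $1$, on which the convergence is uniform for each polynomial. Choose a $\frac1{20}$-net in $\Omega_N$ for the operator norm, with $e^{O(N^2)}$ elements. Let $A_4=(B_1,B_2,B_3)$ be the direct sum of the complex conjugates of its elements, placed on a second leg.

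Then $A_4$ converges strongly to $(u_1,u_2,u_3)$ and $\I_0=\{4\}$, so the clique condition holds. Yet on $\Omega_N$,
\[\Big\|\sum_{i=1}^3X_i\otimes U_4B_iU_4^*\Big\|\geq3-\tfrac3{20}>2\sqrt2.\]
Since $B_i^N=1$, Fell's principle for $(\mathbb Z/N)^{*3}$ shows that the corresponding norm in $\G^{(N)}$ is $\|\sum_{i\le 3}\lambda(A_i)\|$. This tends to $2\sqrt2$, by Theorem~\ref{thm:compare} for the first three vertices.
\end{ex}

For non-nuclear limits we do not locate the threshold between $\log d_w=o(d_v)$ and $\log d_w=O(d_v^2)$. Our range matches that of \cite[Corollary 1.2]{CGvH} for GUE matrices with matrix coefficients.

\section{Ping-pong projections.}\label{sec:pingpong}

In this section the $\A_v$ are unital $C^*$-algebras with states $\tau_v$, not necessarily faithful.

\begin{defn}
A $C^*$-algebra $\G$ is \emph{admissible} if it is generated by unital copies of the $\A_v$ which commute as prescribed by $\eps$, and satisfies (G1) and (G2). An \emph{$\eps$-representation} $\pi$ is a family of unital $*$-homomorphisms from the $\A_v$ to one $C^*$-algebra, whose ranges commute as prescribed by $\eps$. It is \emph{tempered on $J$}, relative to an admissible $\G$, if its members indexed by $J$ extend to a $*$-homomorphism on $\G_J$.
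\end{defn}

Fix such $\G$ and $\pi$. We consider projections $P_v$ in the target of $\pi$ subject to some of these relations:
\begin{itemize}
\item[(P1)] $(1-P_v)\pi(a)(1-P_v)=0$ for $a\in\A_v\cap\ker\tau_v$;
\item[(P2)] $P_v$ commutes with $\pi(\A_w)$ when $\eps_{vw}=1$;
\item[(P3)] $P_vP_w=0$ when $v\neq w$ and $\eps_{vw}=0$.
\end{itemize}
All three hold on the $L^2$-space of a reduced graph product, with $P_v$ the projection onto the closed span of the reduced words beginning with a letter from $\A_v$.

\subsection{Two calculations.}

\begin{lem}\label{lem:pp}
\begin{enumerate}
\item Let $Q_0,\dots,Q_{r+1}$ be projections. If $Q_ib_iQ_{i+1}=0$ for $0\leq i\leq r$ and $(1-Q_i)y_i(1-Q_i)=0$ for $1\leq i\leq r$, then $Q_0b_0y_1b_1\cdots y_rb_rQ_{r+1}=0$.
\item Let $a_1\cdots a_n$ be a reduced word whose vertices $v_1,\dots,v_n$ have projections satisfying \textup{(P1)--(P3)}. Let $\theta$ be an element such that $P_{v_j}\theta=0$ for each terminal letter $a_j$. Then $(1-P_{v_1})\pi(a_1\cdots a_n)\theta=0$.
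\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $g_i=b_iy_{i+1}\cdots y_rb_rQ_{r+1}$, so $Q_rg_r=0$. If $i\geq1$ and $Q_ig_i=0$, then $y_ig_i=Q_iy_ig_i$, and hence $Q_{i-1}g_{i-1}=0$.

(2) Put $f_j=\pi(a_j\cdots a_n)\theta$ and $f_{n+1}=\theta$. We show $P_{v_j}f_j=f_j$ by downward induction on $j\leq n$. By (P1) it suffices to show $P_{v_j}f_{j+1}=0$. If $a_j$ is terminal, this follows from (P2). Otherwise let $l>j$ be least with $\eps_{v_jv_l}=0$. Reducedness gives $v_l\neq v_j$, so $P_{v_j}f_{j+1}=\pi(a_{j+1}\cdots a_{l-1})P_{v_j}P_{v_l}f_l=0$.
\end{proof}

\subsection{Adding a vertex.}
The next proposition is the variant of \cite{Ha} that we need. We give a direct proof, since our expectations need not be faithful.

\begin{prop}\label{prop:add}
Let $v\in J$, and use the notation \eqref{eq:split}. Suppose that $\pi$ is tempered on $J_1$ and on $J_2$. Suppose also that $P_v$ satisfies \textup{(P1)} and \textup{(P2)}, and that $P_v\pi(b)P_v=0$ for every reduced word $b$ over $J_2$ with a letter outside $J_0$. Then $\pi$ is tempered on $J$.
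\end{prop}

\begin{proof}
Represent the target faithfully on a Hilbert space $\K$. Write $\D_i=\G_{J_i}$ and $E_i=E_{J_i}$. For $i=1,2$ put $i'=3-i$ and $\D_i^\circ=\D_i\cap\ker E_0$. Then $\pi$ is a representation of the algebraic amalgamated free product $\F=\D_1*_{\D_0}\D_2$, which is spanned by $\D_0$ and the alternating products of elements of $\D_1^\circ$ and $\D_2^\circ$. For $x\in\F$, the expressions $\|x\|$ and $E_i(x)$ refer to the image of $x$ in $\G_J$. We must prove $\|\pi(x)\|\leq\|x\|$.

The projections $p_1=1-P_v$ and $p_2=P_v$ commute with $\pi(\D_0)$. The hypotheses give, by linearity and continuity,
\begin{equation}\label{eq:compress}
p_i\pi(a)p_i=\pi(E_0(a))p_i\qquad(a\in\D_i).
\end{equation}
So an alternating product with first factor in $\D_l^\circ$ and last factor in $\D_j^\circ$ maps $p_j\K$ into $p_{l'}\K$.

Put $\cZ_i=(\pi(\D_i)p_i\K)^\perp$. This space is $\D_i$-invariant and lies in $p_{i'}\K$. For $\xi\in\cZ_i$ we claim that
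\[\langle\pi(x)\xi,\xi\rangle=\langle\pi(E_i(x))\xi,\xi\rangle\qquad(x\in\F).\]
Indeed, $\F$ is spanned by $\D_i$ and the elements $cwc'$, where $c,c'\in\D_i$ and $w$ is alternating with first and last factors in $\D_{i'}^\circ$. Both sides vanish on $cwc'$, the left because $\pi(w)$ maps $p_{i'}\K$ into $p_i\K$. Applying the claim to $y^*x^*xy$, we see that $\pi(x)$ has norm at most $\|x\|$ on $\overline{\pi(\F)\xi}$. This subspace also reduces $p_1$ and $p_2$: it is spanned by the vectors $\pi(c)\xi$ and $\pi(wc)\xi$, with $c\in\D_i$ and $w$ alternating and ending in $\D_{i'}^\circ$, each of which lies in $p_1\K$ or $p_2\K$. After removing a maximal orthogonal family of such subspaces, we may assume $\cZ_1=\cZ_2=0$. Then $\pi(\D_i^\circ)p_i\K$ spans a dense subspace of $p_{i'}\K$.

Let $\sigma$ be the Stinespring representation of $\G_J$ on $\cL=\G_J\otimes_{\pi\circ E_0}\K$. For $n\geq1$, let $\cL_n$ be the closed span of the vectors $w\otimes\xi$, where $w$ is alternating of length $n$ and ends in $\D_j^\circ$, and $\xi\in p_j\K$, for $j=1,2$. By (G2), the $\cL_n$ are mutually orthogonal. The map $w\otimes\xi\mapsto\pi(w)\xi$ is an isometry from $\cL_n$ to $\K$. To see this, take two such vectors. If their words begin in different algebras, the inner product is zero in both spaces. If the words begin with $a,b\in\D_l^\circ$, then $b^*a$ can be replaced by $E_0(b^*a)$ in both inner products, by (G2) and \eqref{eq:compress}, and we continue by induction on the length. The isometry is onto, by the density obtained above. Let $\Theta_n:\K\to\cL_n$ be its inverse.

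The $\Theta_n$ intertwine the actions of $\D_0$. For $a\in\D_i^\circ$ and $n\geq2$,
\[\sigma(a)\Theta_n=\Theta_{n+1}\,\pi(a)p_i+\Theta_n\,p_{i'}\pi(a)p_{i'}+\Theta_{n-1}\,p_i\pi(a)p_{i'}.\]
To check this on $\pi(w)\xi$, note that $aw$ is alternating if $w$ begins in $\D_{i'}^\circ$. If instead $w$ begins with $b\in\D_i^\circ$, split $ab$ as $(ab-E_0(ab))+E_0(ab)$. The three operators following the $\Theta$'s add up to $\pi(a)$. Hence the isometries $W_L=L^{-1/2}\sum_{n=2}^{L+1}\Theta_n$ satisfy $\|\sigma(a)W_L-W_L\pi(a)\|\leq4\|a\|L^{-1/2}$. It follows that $\|\sigma(x)W_L-W_L\pi(x)\|\to0$ for every $x\in\F$, and so $\|\pi(x)\|\leq\|x\|$.
\end{proof}

\begin{cor}\label{cor:graph}
Suppose that $\pi$ is tempered on each clique in $J$, and that the non-central vertices of $J$ have projections satisfying \textup{(P1)--(P3)}. Then $\pi$ is tempered on $J$.
\end{cor}

\begin{proof}
We use induction on $J$. If $J$ is not a clique, choose a non-central $v$, so that $J_1$ and $J_2$ are proper subsets. Let $b$ be as in Proposition~\ref{prop:add}. To prove $P_v\pi(b)P_v=0$, we may by (P2) repeatedly delete the initial and terminal letters of $b$ which lie in $\lk(v)$. The remaining word is non-empty and has no central letter. By (P3), the projections of its first letter and of its terminal letters are orthogonal to $P_v$. Now apply Lemma~\ref{lem:pp}(2) with $\theta=P_v$.
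\end{proof}

\section{The Casimir operator.}\label{sec:casimir}

\subsection{Estimates on polynomials of low degree.}
A \emph{Bell projection} for $K\subseteq S$ is the projection $\Phi$ onto the vector $d^{-1/2}\sum_ie_i\otimes e_i$, where $(e_i)_{i\le d}$ is the standard basis of $\cH_K$. The second factor is an additional copy of $\cH_K$, called the \emph{partner}. All operators are tensored with the identity on any other factors present. Note that $\Phi$ is the product of Bell projections for the single legs in $K$.

Write $\tr_K$ for the normalized partial trace over $\cH_K$, and $\tr_v=\tr_{K_v}$. Let $b$ act trivially on the partner of $\Phi$, let $A\in B(\cH_K)$, and let $\Phi'$ be a Bell projection for $K$ with a different partner. Direct calculation gives
\begin{equation}\label{eq:bell}
\Phi b\Phi=\tr_K(b)\Phi,\qquad\|\Phi A\Phi'\|=\|A\|/d.
\end{equation}
Now let $\Phi,\Phi'$ be Bell projections with different partners, for two sets containing the leg $s$. If $b$ acts trivially on that leg and on both partners, the factors of $\Phi$ and $\Phi'$ belonging to $s$ commute with $b$. Therefore
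\begin{equation}\label{eq:leg}
\|\Phi b\Phi'\|\leq\|b\|/N_s.
\end{equation}

Fix a set $V\subseteq\I$ of \emph{active} vertices. Let $\cP_m$ be the space of polynomial functions of degree at most $m$ in the entries of $U_v$ and $\overline{U_v}$, $v\in V$, with the inner product of Haar measure. Put $\cP=\bigcup_m\cP_m$. Let $\cE$ be a tensor product of legs and possibly of partners, containing the legs of the active vertices. We view $\cE\otimes\cP$ as a space of $\cE$-valued functions, on which $U_v$ acts by pointwise multiplication.

For $v\in V$, let $(H_\alpha)$ be a basis of the skew-adjoint matrices in $\M_v$, orthonormal for the non-normalized trace. Define symmetric operators on $\cE\otimes\cP$ by
\begin{equation}\label{eq:T}
T_vf=\frac1{d_v}\sum_\alpha H_\alpha\,\frac{d}{dt}\Big|_{t=0}f(e^{-tH_\alpha}U_v),\qquad
T'_vf=\frac1{d_v}\sum_\alpha H_\alpha\,\frac{d}{dt}\Big|_{t=0}f(U_ve^{tH_\alpha}),
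\end{equation}
with the other variables fixed. They preserve each $\cE\otimes\cP_m$ and do not depend on the basis. Apply the product rule to $T_v(U_vf)$. The first term is $U_vf$, since $-\sum_\alpha H_\alpha^2=d_v$. The second is $-U_vT_v'f$, as one sees by using the basis $(U_v^*H_\alpha U_v)$. Thus
\begin{equation}\label{eq:key}
1-T_v=U_vT_v'U_v^*.
\end{equation}

\begin{lem}\label{lem:est}
Let $v\in V$ and $1\leq m\leq d_v$, and let $w$ denote any other active vertex. The following estimates hold in operator norm on $\cE\otimes\cP_m$, with absolute constants.
\begin{itemize}
\item[(a)] $\|T_v\|\leq3$ and $T_v^2-T_v=O(m/d_v)$. For a traceless contraction $A\in\M_v$,
\[(1-T_v)U_vAU_v^*(1-T_v)=O(m/d_v).\]
\item[(b)] If $m\leq d_w$, then $T_vT_w=O(1/d_{vw}+m/d_v+m/d_w)$.
\item[(c)] Let $s\in K_v$ and $m\leq N_s$, and let $b$ be a contraction on $\cE$ acting trivially on the leg $s$. Then
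\[T_vbT_v=\tr_v(b)T_v+O(m/N_s),\qquad T_vbT_w=O(m/N_s)\quad\text{if }s\in K_w.\]
Also $\Psi bT_v=O(m/N_s)$ if $\Psi$ is a Bell projection on $\cE$ for a set containing $s$, and $b$ acts trivially on its partner.
\item[(d)] If $\rho$ is a rank one projection on $\cE$, then $\rho T_v=O(m/\sqrt{d_v})$.
\end{itemize}
\end{lem}

\begin{proof}
Under left translation, $\cP_m$ is a quotient of a direct sum of representations $\bigotimes_{u\in V}W_u$, where $W_u$ is a tensor product of at most $m$ copies of $\cH_{K_u}$ and its conjugate. By complete reducibility, $\cP_m$ is unitarily equivalent to a subrepresentation of that sum. The same holds for right translation. So expressions in the $T_u$, or in $T'_v$, with coefficients in $B(\cE)$ can be estimated on $\cE\otimes\bigotimes_uW_u$.

We have $\sum_\alpha H_\alpha\otimes H_\alpha=-F$, where $F$ is the flip, and $\sum_\alpha H_\alpha\otimes\overline{H_\alpha}=d_v\Phi$. Hence
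\begin{equation}\label{eq:Sigma}
\|T_v-\Sigma_v\|\leq m/d_v,\qquad\Sigma_v=\Phi_1+\dots+\Phi_r,
\end{equation}
where $r\leq m$ and the $\Phi_i$ are the Bell projections for $K_v$ whose partners are the conjugate factors of $W_v$. The same description applies to $T_v'$.

Let $R_v$ be the row $(\Phi_1,\dots,\Phi_r)$, so that $\Sigma_v=R_vR_v^*$. The matrix $R_v^*bR_v$ has entries $\Phi_ib\Phi_j$. Separating its diagonal and using \eqref{eq:bell}, we get
\begin{equation}\label{eq:row}
\|\Sigma_v\|=\|R_v\|^2\leq1+\frac m{d_v},\qquad
\|\Sigma_vb\Sigma_v-\tr_v(b)\Sigma_v\|\leq m\|R_v\|^2\max_{i\neq j}\|\Phi_ib\Phi_j\|.
\end{equation}
These two bounds do not require $m\leq d_v$. Taking $b=1$ proves the first assertions of (a). Taking $b=A$, in degree $m+1$, gives $T'_vAT'_v=O(m/d_v)$, and \eqref{eq:key} completes (a).

The first estimate in (c) follows from \eqref{eq:leg} and \eqref{eq:row}. For the other two, each entry of $R_v^*bR_w$ and of $\Psi bR_v$ has norm at most $1/N_s$ by \eqref{eq:leg}. Part (d) follows from $\|\rho\Phi_i\|^2=\|\tr_v(\rho)\|\leq1/d_v$.

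For (b), put $L=K_v\cap K_w$. Write $\Sigma_v^{1/2}=(x_{ij})$ and $\Sigma_w^{1/2}=(y_{jl})$ as matrices over $\cH_L$. The $x_{ij}$ and $y_{jl}$ act on different tensor factors, so
\[\langle\Sigma_v^{1/2}\Sigma_w^{1/2}\xi,\eta\rangle=\sum_{i,j,l}\langle x_{ij}\xi_l,y_{jl}^*\eta_i\rangle.\]
The Cauchy--Schwarz inequality gives $\|\Sigma_v^{1/2}\Sigma_w^{1/2}\|^2\leq\|\Tr_L\Sigma_v\|\,\|\Tr_L\Sigma_w\|$, where $\Tr_L$ is the non-normalized partial trace. (This also follows from the operator weak monotonicity of Lin, Kim and Hsieh \cite{LKH}.) Now $d_{vw}\Tr_L\Sigma_v$ is a sum of at most $m$ Bell projections for $K_v\setminus L$, with different partners. By the first bound in \eqref{eq:row}, in dimension $d_v/d_{vw}$, we have $\|\Tr_L\Sigma_v\|\leq1/d_{vw}+m/d_v$. The same holds for $w$, and (b) follows.
\end{proof}

\subsection{From low degree to the random norm.}
Fix a free ultrafilter $\omega$ on $\N$. Until the last step of the proofs of the main theorems, all limits are along $\omega$. For non-negative random variables $Z_N$, put
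\[\plim Z_N=\inf\{t:\lim\PP(Z_N>t)=0\}.\]
This is subadditive and submultiplicative. So $\plim\|Y_N\|$ is a $C^*$-seminorm on uniformly bounded sequences of random operators on $\cH$. Call the separated completion $\mathcal Q$.

We need a second seminorm. Fix $V$, spaces $\cE$, and positive integers $k=k_N$. Let $\Pi_m$ be the projection onto $\cE\otimes\cP_m$. Consider sequences $Y=(Y_N)$ of adjointable operators on $\cE\otimes\cP$, depending measurably on the inactive unitaries, such that $Y_N$ and $Y_N^*$ raise degrees by at most some $q$ independent of $N$. Put
\[\|Y\|_\flat=\sup_{c\in\N}\ \plim\|Y_N\Pi_{ck}\|.\]
The identity $Y\Pi_m=\Pi_{m+q}Y\Pi_m$, and the same identity for $Y^*$, show that this is submultiplicative and invariant under adjoints. Moreover $\|Y\Pi_m\|^2\leq\|Y^*Y\Pi_m\|$. So it is a $C^*$-seminorm on the $*$-algebra where it is finite. Call the separated completion $\B(V,k)$.

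A bounded sequence of matrix-valued polynomials of bounded degree acts by multiplication, and so defines an element of $\B(V,k)$. For such a sequence, $\|Y_N\|$ will denote the random matrix norm. If this norm does not depend on the active unitaries, then clearly
\begin{equation}\label{eq:frozen}
\|Y\|_\flat\leq\plim\|Y_N\|.
\end{equation}
In the other direction we have the moment method.

\begin{lem}\label{lem:moment}
Let $Y$ be a bounded sequence of $B(\cE)$-valued polynomials of degree at most $q$. If $k\to\infty$ and $\log\dim\cE=O(k)$, then $\plim\|Y_N\|\leq\|Y\|_\flat$.
\end{lem}

\begin{proof}
Let $\EE_V$ integrate the active variables, let $(e_i)$ be an orthonormal basis of $\cE$, and let $n=ck$ with $c\in\N$. Then
\[\EE_V\|Y_N\|^{4n}\leq\sum_i\|(Y_N^*Y_N)^n(e_i\otimes1)\|^2\leq\dim\cE\cdot\|Y_N^*Y_N\Pi_{2nq}\|^{2n}.\]
Take $t>t'>\|Y\|_\flat$. With probability tending to $1$, the last norm is at most $t'^2$. On that event, the conditional probability of $\|Y_N\|>t$ is at most $\dim\cE\cdot(t'/t)^{4ck}$. This tends to $0$ if $c$ is large enough.
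\end{proof}

From now on $\A_v$ is a unital $C^*$-subalgebra of the norm ultraproduct $\prod_\omega\M_v$, with $\tau_v=\lim\tr$. Centred elements will be represented by traceless matrices. The maps $A\mapsto U_vAU_v^*$ define $\eps$-representations $\pi$ in $\mathcal Q$ and $\pi^\flat$ in $\B(V,k)$. For the latter we keep only the vertices whose legs occur in $\cE$.

Suppose that $k=o(d_v)$ for all $v\in V$. By Lemma~\ref{lem:est}(a), each $T_v$ defines a projection $P_v\in\B(V,k)$. \emph{These projections satisfy \textup{(P1)--(P3)} for $\pi^\flat$.} Indeed, (P1) is part (a), (P3) is part (b) together with \eqref{eq:overlap}, and (P2) holds exactly.

\subsection{Partial traces.}
To handle very different dimensions, we will make active only the vertices containing a largest leg. This requires control of partial traces of words in the other vertices.

For each $u\in\I$, fix a Bell projection $\Psi_u$ for $K_u$, with different partners for different $u$. Call $(v_0,\dots,v_{n+1})$ \emph{linked} if there are $0=j_0<\dots<j_t=n+1$ with $\eps_{v_{j_i}v_{j_{i+1}}}=0$ for all $i<t$.

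\begin{prop}\label{prop:partial}
Let $n\geq0$, and let $(v_0,\dots,v_{n+1})$ be reduced and linked. For $1\leq j\leq n$ let $x_j=U_{v_j}B_jU_{v_j}^*$, where $B_j\in\M_{v_j}$ is a deterministic traceless contraction. Then
\[\plim\|\Psi_{v_0}x_1\cdots x_n\Psi_{v_{n+1}}\|=0.\]
In particular, $\plim\|\tr_v(x_1\cdots x_n)\|=0$ whenever $(v,v_1,\dots,v_n,v)$ is reduced.
\end{prop}

\begin{proof}
The last assertion follows from the first by \eqref{eq:bell}, since $\eps_{vv}=0$. We prove the first by induction on $n$. If $n=0$, then $v_0\neq v_1$, and the norm is $1/d_{v_0v_1}\to0$.

Let $n\geq1$. If some $j\in\{1,\dots,n\}$ is initial or terminal in $(v_0,\dots,v_{n+1})$, move $x_j$ outside the Bell projections. The remaining sequence is reduced and linked, so induction applies. We may therefore assume that there is no such $j$. Then $(v_0,\dots,v_j)$ and $(v_j,\dots,v_{n+1})$ are linked for each $1\leq j\leq n$.

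Put $L=K_{v_1}\cup\dots\cup K_{v_n}$, and choose $s\in L$ whose dimension is largest for $\omega$-almost all $N$. Then $N_s\to\infty$. Take
\[V=\{v_j:1\leq j\leq n,\ s\in K_{v_j}\},\qquad k=1+\lfloor\log N_s\rfloor,\]
and let $\cE$ be the tensor product of $\cH$ and the partners. The operator to be estimated factors as $Y\otimes Y'$. Here $Y$ acts on the legs in $L$ and at most two copies of each, hence in dimension at most $N_s^{3\#S}$, while $Y'$ is a deterministic contraction. By Lemma~\ref{lem:moment} applied to $\|Y'\|Y$, it suffices to prove that the operator vanishes in $\B(V,k)$.

Write $x_1\cdots x_n=b_0y_1b_1\cdots y_rb_r$, where $y_1,\dots,y_r$ are the active letters, with vertices $w_1,\dots,w_r$. Then $r\geq1$, and the $b_i$ act trivially on the leg $s$. For $1\leq i<r$ we have
\begin{equation}\label{eq:between}
P_{w_i}b_iP_{w_{i+1}}=0.
\end{equation}
If $w_i\neq w_{i+1}$, this is Lemma~\ref{lem:est}(c). If $w_i=w_{i+1}$, it follows from the same lemma, because $\plim\|\tr_{w_i}(b_i)\|=0$ by induction.

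Next, $\Psi_{v_0}b_0P_{w_1}=0$. If $s\in K_{v_0}$, this is again Lemma~\ref{lem:est}(c). Otherwise $v_0\neq w_1$, and $h=b_0^*\Psi_{v_0}b_0$ acts trivially on the leg $s$. So $P_{w_1}hP_{w_1}=\tr_{w_1}(h)P_{w_1}$. This is zero by induction, since $\|\tr_{w_1}(h)\|=\|\Psi_{v_0}b_0\Psi_{w_1}\|^2$. Symmetrically, $P_{w_r}b_r\Psi_{v_{n+1}}=0$. Lemma~\ref{lem:pp}(1) finishes the proof.
\end{proof}

\subsection{Vector states.}
For a clique $C$, put $U_C=\prod_{v\in C}U_v$.

\begin{lem}\label{lem:vector}
Let $z=x_1\cdots x_n$, where the $x_j$ have the form used in Proposition~\ref{prop:partial} and $(v_1,\dots,v_n)$ is any reduced sequence not contained in $C$. For bounded sequences of deterministic vectors $\xi,\xi'\in\cH$,
\[\lim\EE\,|\langle zU_C\xi,U_C\xi'\rangle|^2=0.\]
\end{lem}

\begin{proof}
If $v_j\in C$, then $x_jU_C=U_CB_j$. So initial and terminal letters in $C$ can be absorbed into $\xi'$ and $\xi$. We may assume that none remain, and that $\xi,\xi'$ are unit vectors. Work in $\B(\I,1)$ with $\cE=\cH$. Let $\theta$ be the projection onto the single vector $U_C\xi\in\cH\otimes\cP$. Let $\rho$ be pointwise multiplication by the projection of $\cH$ onto $U_C\xi'$. The expectation in question equals $\|\rho z\theta\|^2$.

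For $w\notin C$ we have $T_w\theta=0$, because $U_C\xi$ does not depend on $U_w$. Thus $z\theta=P_{v_1}z\theta$ by Lemma~\ref{lem:pp}(2). Since $v_1\notin C$, we can apply Lemma~\ref{lem:est}(d) with all variables other than $U_{v_1}$ fixed, and then integrate, to get $\rho P_{v_1}=0$. Hence $\|\rho z\theta\|_\flat=0$. As $\theta=\theta\Pi_{\#C}$, this is the assertion.
\end{proof}

\section{Proofs of the main theorems.}\label{sec:proofs}

\subsection{The upper bound.}
Fix an admissible algebra $\G$ for the $\A_v$. Note that $\pi$ is tempered on $J$ exactly when $\plim\|\pi(x)\|\leq\|x\|_\G$ for every polynomial $x$ in elements of the $\A_v$, $v\in J$.

\begin{prop}\label{prop:reduce}
Suppose that $J$ is not a clique, and let $Z$ be its set of central vertices. Suppose that $\log d_z=o(d_v)$ for all $z\in Z$ and $v\in J\setminus Z$. If $\pi$ is tempered on every proper subset of $J$, then it is tempered on $J$.
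\end{prop}

\begin{proof}
Discard the vertices outside $J$. Let $\cE$ be the tensor product of the legs used by $J$, and put $k=1+\lfloor\log\dim\cE\rfloor$. By Lemma~\ref{lem:moment}, it is enough to find $V$ such that $\pi^\flat$, with values in $\B(V,k)$, is tempered on $J$. Let $s$ be a leg of largest dimension among those used by $J\setminus Z$, for $\omega$-almost all $N$. Then
\begin{equation}\label{eq:k}
k\leq1+\#S\log N_s+\sum_{z\in Z}\log d_z.
\end{equation}

\emph{Case 1: $k=o(N_s)$.} Take $V=\{v\in J:s\in K_v\}$. It is non-empty and disjoint from $Z$, and $\lk(v)\cap V=\emptyset$ for $v\in V$. The norm of a polynomial over $J\setminus V$ does not depend on the active unitaries. Neither does that of a polynomial over $J\cap\st(v)$ with $v\in V$, since $U_v$ conjugates the whole polynomial. These sets are proper subsets of $J$, so $\pi^\flat$ is tempered on them by \eqref{eq:frozen}.

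Starting from $J\setminus V$, we add the vertices of $V$ one at a time using Proposition~\ref{prop:add}. We must check that $P_v\pi^\flat(b)P_v=0$ for $v\in V$ and every reduced word $b$ over $J\setminus\{v\}$ with a letter outside $\lk(v)$. The sequence of vertices of $b$ stays reduced when $v$ is added at both ends. Write $\pi^\flat(b)=b_0y_1\cdots y_rb_r$, where the $y_i$ are the active letters, with vertices $w_i$. Put $w_0=w_{r+1}=v$. As in \eqref{eq:between}, Lemma~\ref{lem:est}(c) and Proposition~\ref{prop:partial} give $P_{w_i}b_iP_{w_{i+1}}=0$ for $0\leq i\leq r$. Lemma~\ref{lem:pp}(1) gives the required identity.

\emph{Case 2: $\lim k/N_s>0$.} Then $\log N_s=o(k)$. So \eqref{eq:k} and the hypothesis give $k=o(d_v)$ for all $v\in J\setminus Z$. Take $V=J\setminus Z$. Norms of polynomials over a clique are deterministic, and cliques are proper subsets of $J$, so $\pi^\flat$ is tempered on cliques by \eqref{eq:frozen}. Now apply Corollary~\ref{cor:graph}.
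\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The conditions in (1) and (3) are necessary. For (1), this is because $(X_v)_{v\in C}$ is the conjugate of $(A_v)_{v\in C}$ by $U_C$.

For sufficiency, strong convergence of $A_v$ embeds $\A_v$ in $\prod_\omega\M_v$, preserving the trace. Let $\G$ be the reduced graph product of the $\A_v$, with trace $\tau$. Suppose that $\pi$ is not tempered on $\I$. Let $J$ be a minimal set on which it is not tempered, and let $Z$ be its set of central vertices.

If $Z=\emptyset$, then Proposition~\ref{prop:reduce} applies with no condition on dimensions, which is a contradiction. So $J$ lies in a star, and this is impossible under the condition in (3).

Suppose that $\A_z$ is nuclear for some $z\in Z$. The commuting representations of $\A_z$ and $\G_{J\setminus\{z\}}$ then extend to $\A_z\otimes_{\min}\G_{J\setminus\{z\}}=\G_J$, again a contradiction. So $Z\subseteq\I_0$. Under the conditions in (1), the clique hypothesis excludes $J=Z$, and Proposition~\ref{prop:reduce} excludes $J\neq Z$.

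In either situation, then, $\plim\|p(X)\|\leq\|p(a)\|$ for all $p$. Next apply Lemma~\ref{lem:vector} with $C=\emptyset$. Since the sequences of vectors are arbitrary, the conclusion is uniform over unit vectors. Averaging over a basis shows that traces of reduced words tend to $0$. Hence $\tr p(X)\to\tau(p(a))$ in probability for all $p$. The lower bound on norms follows from $\|Y\|^{2n}\geq\tr((Y^*Y)^n)$ and faithfulness of $\tau$. As $\omega$ was arbitrary, the limits hold as $N\to\infty$. Part (2) is the case $\I_0=\emptyset$ of (1).
\end{proof}

\subsection{The lower bound without convergence.}
In Theorem~\ref{thm:compare}, traces need not detect norms: some of the matrices may have rank one. We use the vector states of Lemma~\ref{lem:vector} instead.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Take $\A_v=\prod_\omega\M_v$, and let $\G$ be the $C^*$-algebra which these generate in $\prod_\omega\G^{(N)}$. The limits of the expectations on $\G^{(N)}$ satisfy (G1), as one checks on reduced words. They satisfy (G2) because each factor has representatives in $\G^{(N)}_{J_i}\cap\ker E^{(N)}_{J_0}$. So $\G$ is admissible. For a clique $C$ we have $\G_C^{(N)}=\bigotimes_{v\in C}\M_v$, so $\pi$ is tempered on $C$. By Proposition~\ref{prop:reduce} and induction, it is tempered on $\I$. Thus $\plim\|p(X)\|\leq\|x\|$, where $x\in\G$ is the class of $p(\lambda(A))$.

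For the lower bound, consider the closed ideals
\[\cN_J=\{g\in\G_J:E_C(ygy')=0\text{ for all }y,y'\in\G_J\text{ and all cliques }C\subseteq J\}.\]
We claim that they are zero. Otherwise take a minimal $J$ with $\cN_J\neq0$; it is not a clique. For $J'\subsetneq J$ we have $E_{J'}(\cN_J)\subseteq\cN_{J'}=0$. So the quotient $\G_J/\cN_J$ contains each $\G_{J'}$ and inherits the expectations. It is therefore admissible for the index set $J$. The natural $\eps$-representation in $\prod_\omega B(L^2(\G^{(N)}))$ is tempered on cliques relative to this quotient, and has projections satisfying (P1)--(P3). By Corollary~\ref{cor:graph} it factors through the quotient. But it is faithful on $\G_J$, so $\cN_J=0$, which proves the claim.

The states $\phi=\lim\langle\,\cdot\,\xi_N,\xi_N\rangle$, with $\xi_N\in\cH$ unit vectors, separate the points of $\G_C$. Since $\cN_\I=0$, the GNS representations of the states $\phi\circ E_C$, over all cliques $C$ and all such $\phi$, have a faithful direct sum. Hence for $0\le t<\|x\|$ there are $C$, $\phi$ and a polynomial $y$ with
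\[\phi\circ E_C\big(y^*(x^*x-t^2)y\big)>0.\]
Expand the argument in reduced words. On those contained in $C$, the vector state of $U_C\xi_N$ composed with $\pi$ converges to $\phi$. On the others it tends to $0$ in probability, by Lemma~\ref{lem:vector}. So the vector $\eta=\pi(y)U_C\xi_N$ satisfies $\|p(X)\eta\|>t\|\eta\|$ with probability tending to $1$. We conclude that $\|p(X)\|$ converges in probability to $\|x\|=\lim\|p(\lambda(A))\|$ along every $\omega$, which proves the theorem.
\end{proof}

\section{Further considerations.}\label{sec:further}

\subsection{The orthogonal case and almost sure convergence.}

\begin{thm}\label{thm:orth}
Theorems~\ref{thm:compare} and~\ref{thm:strong} remain true for Haar orthogonal $U_v$. For both groups, the convergence is almost sure if $\min_vd_v/\log N\to\infty$.
\end{thm}

\begin{proof}
In \eqref{eq:T}, use the basis $e_{ij}-e_{ji}$, $i<j$, of the real skew-symmetric matrices, and replace $1/d_v$ by $1/(d_v-1)$. Now $-\sum_\alpha H_\alpha^2=d_v-1$, so \eqref{eq:key} still holds. Also $\sum_\alpha H_\alpha\otimes H_\alpha=d_v\Phi-F$. So every factor of $W_v$ contributes $\Phi+(\Phi-F)/(d_v-1)$ to $T_v$, and \eqref{eq:Sigma} holds with error $O(m/d_v)$. Lemma~\ref{lem:est} follows with other absolute constants, and the remaining arguments are unchanged.

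The functions $\|p(X)\|$ and $\tr p(X)$ are Lipschitz in $(U_v)_v$ for the non-normalized Hilbert--Schmidt norms on the $\cH_{K_v}$, uniformly in $N$. On each connected component of the product group, they deviate from their means by more than $t$ with probability at most $4\exp(-ct^2(\min_vd_v-2))$, with $c>0$ independent of $N$ \cite[Theorem 5.17]{Me}. There are at most $2^{\#\I}$ components, of equal mass. So convergence in probability determines the means on each component up to $o(1)$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Applications.}
Theorem~\ref{thm:strong}(2) applies also to random $A_v$ which are independent of the rotations and converge strongly in probability: pass to almost surely convergent subsequences, and condition. This gives the following extension of \cite[Theorem 9.8]{CGvH} to all possible dimensions.

\begin{cor}\label{cor:gue}
Let the $N_s$ be arbitrary. Independent normalized GUE matrices $G_v\in\M_v$ converge strongly to an $\eps$-free family of standard semicircular variables if and only if \eqref{eq:overlap} holds. Under \eqref{eq:overlap}, independent Haar unitaries in the $\M_v$ converge strongly to the generators of the right-angled Artin group of $\eps$ in its regular representation.
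\end{cor}

\begin{proof}
A single GUE or Haar unitary matrix is invariant in law under conjugation, and converges strongly to a normal element. So Theorem~\ref{thm:strong}(2) applies. Conversely, Wick's formula gives $\EE\tr(G_vG_wG_vG_w)=2\delta_{vw}+d_{vw}^{-2}$, and these traces are uniformly integrable. When $\eps_{vw}=0$ the $\eps$-free value is $2\delta_{vw}$, which forces \eqref{eq:overlap}.
\end{proof}

We end with the $C^*$-algebraic counterpart of the application to Connes embeddability in \cite{CC}. Existence results of this kind have been obtained by other constructions; see \cite[Corollary 1.3]{GKMP} for exact residually finite groups, and also \cite{GK,GKM}. Our point is that the model of \cite{CC} itself provides the matrices.

\begin{cor}
Let the $(\A_v,\tau_v)$ be generated by finite families which are strong limits of matrices. Suppose that, whenever $\eps_{vw}=1$, at least one of $\A_v$ and $\A_w$ is exact. Then the generators of the reduced graph product are the almost sure strong limit of a model as in Section~\ref{sec:model} whose legs have equal dimensions. In particular, the reduced graph product is MF.
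\end{cor}

\begin{proof}
Let $B_v^{(n)}$ converge strongly to the generators of $\A_v$. Strong convergence persists for polynomials with coefficients in a fixed exact $C^*$-algebra, in the minimal norm (as in \cite[Section 9]{HT}). Let the indices $n_v$ tend to infinity one after another, taking the exact vertices first. A clique has at most one non-exact vertex, and it comes last, so the coefficient algebra at each step is exact. Thus for every clique $C$, the iterated limit of the norm of a polynomial in $(B_v^{(n_v)})_{v\in C}$, acting on separate tensor factors, is its minimal norm. A diagonal argument gives $n_v(N)\to\infty$ along which all these tensor families converge strongly.

Realize $\eps$ by sets $K_v$ as in \cite{CC}: take one leg for each set $\{v,w\}$ with $\eps_{vw}=0$, and let $K_v$ consist of those containing $v$. Give all legs the same dimension, at least $N$ and divisible by the sizes of the $B_v^{(n_v(N))}$. Put $A_v=B_v^{(n_v(N))}\otimes1\in\M_v$. This changes no norm or trace over a clique, so Theorems~\ref{thm:strong}(1) and~\ref{thm:orth} apply.
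\end{proof}

\end{document}
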